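\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\RP{{\mathbb R\mathbb P}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arccosh}{arccosh}

\title[A short proof of the Klein bottle bound]{A short proof of the
Klein bottle bound for nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{systole, systolic area, nonpositive curvature, uniformization}

\begin{document}

\begin{abstract}
Katz and Sabourau proved that, the torus aside, a closed nonpositively
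curved surface has area at least the square of its systole, and that
square flat Klein bottles are the only extremals.  We give a short
self-contained proof.  It rests on the fact that a short geodesic arc
is determined by its endpoints.  This is applied once to the rays of
the uniformizing hyperbolic metric, and once to the normals to the
fixed set of an involution.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected surface, not a sphere, carrying a smooth
Riemannian metric~$g$.  We write $\sys(g)$ for the least length of a
noncontractible loop, and call the scale-invariant ratio
\[
\sigma(g)=\frac{\area(g)}{\sys(g)^2}
\]
the systolic area of~$g$.  Its minimum over all metrics was found by
Loewner for the torus, by Pu~\cite{Pu} for the projective plane, and by
Bavard~\cite{Bav} for the Klein bottle.

For metrics of nonpositive curvature, Katz and Sabourau determined the
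minimum in genus two~\cite{KS06} and on Dyck's
surface~$3\RP^2$~\cite{KS15}, and showed that Loewner's bound
$\sigma\geq\frac{\sqrt3}{2}$ holds for every topological
type~\cite{KS24}.  The main theorem of their recent paper~\cite{KS26}
is the following.

\begin{theoremABC}[Katz--Sabourau]\label{A}
Let $g$ be a metric of nonpositive curvature on a closed surface~$M$
which is not a torus.  Then
\[
\area(g)\geq\sys(g)^2,
\]
and equality holds exactly when $(M,g)$ is a square flat Klein bottle.
\end{theoremABC}

Their proof uses the three earlier papers to reduce the problem
to~$4\RP^2$.  That surface is then treated with Voronoi cells, Weil's
isoperimetric inequality and a comparison with a flat cone.

A shorter route has since become available, as signaled in a note
in~\cite{KS26}.  Chodosh and Vikman~\cite{CV} proved a sharp comparison
theorem for the areas of balls in the universal cover of a surface.
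Li~\cite{Li} deduced from it that
\begin{equation}\label{eq:Li}
\sigma(g)\geq\frac{\pi|\chi|}{2\arccosh^2(1+|\chi|)}
\end{equation}
for every metric on an orientable surface of Euler characteristic
$\chi<0$; the deduction extends to nonorientable surfaces through the
double cover.  The right-hand side exceeds~$1$ when $\chi\leq-2$, but
is only $0.905\ldots$ when $\chi=-1$.  For Dyck's surface one therefore
still needs~\cite{KS15}.  The bound $\sigma\geq1$ is obtained there, in
Sections~3 and~4, from the hyperelliptic involution of the genus two
cover, Morse theory for a distance function, and the flat strip
theorem.

\medskip

The purpose of this note is to replace both halves of that route by
direct arguments.  The proof has two steps.

First, we prove~\eqref{eq:Li} without a comparison theorem for balls,
and without estimating the $g$-area of any proper subset of~$M$.  From
each point we follow the geodesics of the conformal hyperbolic metric
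until their $g$-length reaches $\frac12\sys(g)$.  They sweep out an
embedded domain, whose \emph{hyperbolic} area is at most $2\pi|\chi|$.
This bounds their mean hyperbolic length, and a weighted mean of the
same lengths can be computed exactly by reversing the arcs.

Second, we read an involution of Dyck's surface off a pair of pants,
and make the metric invariant.  The normal exponential map of the whole
fixed set is then injective up to radius $\frac14\sys$, for the same
reason as in the first step.  Its image already has area greater
than~$\sys^2$, so that strictness in Theorem~\ref{A} needs no separate
discussion.

The outcome is the following form of \cite[Theorem~B]{KS26}, where the
constant is~$1.002$.

\begin{theoremABC}\label{B}
If $\chi(M)<0$, every metric $g$ of nonpositive curvature on~$M$
satisfies $\sigma(g)>1.01$.
\end{theoremABC}

We use no earlier systolic inequality.  Apart from the uniformization
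theorem, only textbook facts about geodesics and hyperbolic surfaces
are needed.

\medskip

\noindent{\bf Sources.}
Combining uniformization with the Cauchy--Schwarz inequality is
Loewner's method.  Averaging over hyperbolic geodesics with the
Liouville measure goes back to Katok~\cite{Kat}, and the invariance of
this measure is also the key to~\cite{KS24}.  The theorem of~\cite{CV}
is itself proved through an estimate on average; see~\cite{KaS}.  We
have compared our argument with the statement of that theorem and not
with the details of its proof, so we claim no priority for the
averaging in Section~\ref{sec:rays}.  The involution in
Section~\ref{sec:dyck} is classical, and its description by a pair of
pants can be found in~\cite{Gen}.  The symmetrization of the metric,
the disks of radius $\frac14\sys$ about isolated fixed points, and the
collar about the fixed curve come from~\cite{KS06} and~\cite{KS15}.

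\section{Reduction to negative Euler characteristic}\label{sec:red}

Let $g$ be nonpositively curved.  By the Gauss--Bonnet formula,
$\chi(M)\leq0$, and $g$ is flat if $\chi(M)=0$.  A flat Klein bottle is
the quotient of~$\R^2$ by the group of motions
\[
(x,y)\longmapsto\bigl(x+ma,\,(-1)^my+nb\bigr),\qquad m,n\in\mathbb Z,
\]
for some $a,b>0$.  Its area is $ab$ and its systole is $\min(a,b)$.
Hence $\sigma\geq1$, with equality exactly in the square case $a=b$.
Theorem~\ref{A} thus follows from Theorem~\ref{B}.

\medskip

From now on, $\chi=\chi(M)<0$ and $g$ is scaled so that $\sys(g)=1$.
By uniformization, whether or not $M$ is orientable, we can write
\[
g=f^2h,
\]
where $f$ is smooth and positive and $h$ has curvature~$-1$.  Note that
$\area(h)=2\pi|\chi|$.  Both steps of the proof rely on the next
observation.

\begin{lemma}\label{lem:short}
Let $g_0$ and $g_1$ be metrics on~$M$, possibly equal, with $g_0$
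nonpositively curved and $\sys(g_1)\geq1$.  Two $g_0$-geodesic arcs
with the same initial point and the same terminal point, each of
$g_1$-length less than~$\frac12$, coincide.
\end{lemma}

\begin{proof}
Together they form a loop of $g_1$-length less than~$1$, so they are
homotopic with fixed endpoints.  By the Cartan--Hadamard theorem, such
a homotopy class contains only one $g_0$-geodesic.
\end{proof}

\section{Hyperbolic rays and area lower bound}\label{sec:rays}

The curvature of $g$ plays no role in this section.  Set
\[
\rho=\arccosh(1+|\chi|).
\]

\begin{proposition}\label{prop:rays}
We have $\area(g)\geq\dfrac{\pi|\chi|}{2\rho^2}$.
\end{proposition}

Let $UM$ be the unit tangent bundle of~$h$.  Its Liouville measure is
$dv=d\theta\,dx$, where $dx$ is the hyperbolic area and $d\theta$ is
the angle measure on the circle~$U_xM$.  For $v\in UM$, let $\gamma_v$
be the $h$-geodesic with initial velocity~$v$.  Define $T(v)>0$ as the
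time at which its $g$-length reaches~$\frac12$, that is,
\begin{equation}\label{eq:T}
\int_0^{T(v)}f(\gamma_v(t))\,dt=\frac12.
\end{equation}
The function $T$ is continuous.

\subsection{Mean length of the rays from a point}

\begin{lemma}\label{lem:point}
For every $x\in M$, we have $\int_{U_xM}T\,d\theta\leq2\pi\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short} with $g_0=h$ and $g_1=g$, the exponential map
of~$h$ is injective on $\{tv\mid v\in U_xM,\ 0\leq t<T(v)\}$.  We
compute the hyperbolic area of the image in polar coordinates, where
the area element is $\sinh t\,dt\,d\theta$, and obtain
\[
\int_{U_xM}(\cosh T-1)\,d\theta\leq\area(h)=2\pi|\chi|.
\]
Thus the mean of $\cosh T$ over $U_xM$ is at most $\cosh\rho$.  Since
$\cosh$ is convex and increasing on $[0,\infty)$, the mean of~$T$ is at
most~$\rho$.
\end{proof}

\subsection{Reversing the rays}

\begin{lemma}\label{lem:reverse}
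We have $\int_{UM}f(\gamma_v(0))\,T(v)\,dv=\pi\area(h)$.
\end{lemma}

\begin{proof}
The set $\Omega=\{(v,t)\mid 0<t<T(v)\}$ parametrizes the oriented
$h$-geodesic arcs $\gamma_v|_{[0,t]}$ of $g$-length less
than~$\frac12$.  Reversing the orientation of an arc is the map
$(v,t)\mapsto(-\gamma_v'(t),t)$.  It exchanges the two endpoints and
maps $\Omega$ onto itself.  It also preserves $dv\,dt$, because $dv$ is
invariant under the geodesic flow and under $v\mapsto-v$.  Therefore
\[
\int_\Omega f(\gamma_v(0))\,dt\,dv=\int_\Omega f(\gamma_v(t))\,dt\,dv.
\]
The left-hand side is the integral in the statement.  By~\eqref{eq:T},
the right-hand side is half the volume $2\pi\area(h)$ of~$UM$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
The two lemmas and the Cauchy--Schwarz inequality give
\[
\pi\area(h)\leq2\pi\rho\int_Mf\,dx\leq2\pi\rho\sqrt{\area(h)\area(g)}.
\]
Hence $\area(g)\geq\area(h)/4\rho^2=\pi|\chi|/2\rho^2$.
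\end{proof}

The lower bound can be written as
\begin{equation}\label{eq:series}
\frac\pi2\cdot\frac{\cosh\rho-1}{\rho^2}
=\frac\pi4\left(1+\frac{\rho^2}{12}+\frac{\rho^4}{360}+\cdots\right),
\end{equation}
so it increases with~$|\chi|$.  For $\chi=-2$, we have
$\rho=\log(3+2\sqrt2)<1.763$, and the bound is $\pi/\rho^2>1.01$.  This
proves Theorem~\ref{B} when $\chi\leq-2$.

\section{Dyck's surface and the fixed set of an involution}
\label{sec:dyck}

The only remaining surface is $M=3\RP^2$, with $\chi=-1$.  The
following estimate completes the proof of Theorems~\ref{A} and~\ref{B}.

\begin{proposition}\label{prop:dyck}
If $g$ is a nonpositively curved metric of unit systole on~$3\RP^2$,
then $\area(g)\geq\frac{3\pi}{16}+\frac12>1.08$.
\end{proposition}

\subsection{Reflection of a pair of pants}

\begin{lemma}\label{lem:inv}
The hyperbolic metric~$h$ has an isometric involution~$j$ whose fixed
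set consists of three isolated points and a closed geodesic~$C$.
\end{lemma}

\begin{proof}
The cores of the three cross-caps of~$M$ are homotopic to three
disjoint one-sided simple closed $h$-geodesics.  Cutting along these
leaves a connected surface~$P$ with three geodesic boundary circles and
Euler characteristic~$-1$, that is, a hyperbolic pair of pants.  One
recovers~$M$ by identifying antipodal points on each boundary circle.

Recall that $P$ is the double of a right-angled hexagon along three
alternate sides, called the seams; see~\cite[\S3.1]{Bus}.  The
reflection exchanging the two hexagons fixes the seams.  On each
boundary circle it reads $\theta\mapsto-\theta$, with seams ending at
$\theta=0$ and $\theta=\pi$.  It commutes with the antipodal map
$\theta\mapsto\theta+\pi$, and so descends to an isometric
involution~$j$ of~$M$.  The three seams are orthogonal to the boundary
and join end to end into a closed geodesic~$C$.  The only other fixed
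points of~$j$ are the three points given by the pairs
$\theta=\pm\frac\pi2$.
\end{proof}

\subsection{Invariant metric}

\begin{lemma}[cf.~\cite{KS06,KS15}]\label{lem:av}
The $j$-invariant metric $\bar g=\frac12(g+j^*g)$ is nonpositively
curved, and satisfies $\area(\bar g)=\area(g)$ and $\sys(\bar g)\geq1$.
\end{lemma}

\begin{proof}
We have $\bar g=\frac12\bigl(f^2+(f\circ j)^2\bigr)h$, which gives the
equality of areas.  A quadratic mean dominates an arithmetic mean, so
every noncontractible loop~$c$ satisfies
\[
\length_{\bar g}(c)\geq
\tfrac12\bigl(\length_g(c)+\length_g(j\circ c)\bigr)\geq1.
\]
In an isothermal chart, write $g=e^a|dz|^2$ and $j^*g=e^b|dz|^2$.
Nonpositive curvature means that $a$ and $b$ are subharmonic.  The
function $\log(e^a+e^b)$ is convex in $(a,b)$ and increasing in each
variable, so it is subharmonic too.  Hence $\bar g$ is nonpositively
curved.
\end{proof}

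\subsection{Neighborhood of the fixed set}

\begin{proof}[Proof of Proposition~\ref{prop:dyck}]
We work with the metric~$\bar g$.  As a fixed curve of an isometry, $C$
is a $\bar g$-geodesic.  Being also a closed $h$-geodesic, it is
noncontractible, so its $\bar g$-length is at least~$1$.

Let $u$ be a vector of length less than~$\frac14$ normal to the fixed
set of~$j$; at an isolated fixed point, every vector counts as normal.
Then $dj(u)=-u$.  Consequently, if $y=\exp(u)$, the geodesic
\[
t\longmapsto\exp(tu),\qquad-1\leq t\leq1,
\]
runs from $j(y)$ to~$y$ and has length less than~$\frac12$.  By
Lemma~\ref{lem:short} with $g_0=g_1=\bar g$, it is determined by~$y$,
and so is its velocity~$u$ at the midpoint.  Thus $\exp$ is injective
on the set of all such vectors.

Along a normal geodesic, the area density~$J(r)$ solves $J''=-KJ$,
where $K\leq0$ is the curvature.  The initial values $(J,J')$ are
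$(0,1)$ at an isolated fixed point and $(1,0)$ on~$C$.  Hence
$J(r)\geq r$ in the first case and $J(r)\geq1$ in the second.
Integrating over the three disks and the collar, we conclude that
\[
\area(g)=\area(\bar g)\geq
3\pi\left(\tfrac14\right)^2+2\cdot\tfrac14\,\length_{\bar g}(C)
\geq\frac{3\pi}{16}+\frac12.\qedhere
\]
\end{proof}

\begin{remark}
The sharper statement \cite[Theorem~2.1]{KS26} is recovered as well.
With $n=|\chi|$, its bound $\sigma_\chi$ is a solution~$\sigma$ of
\[
\sigma=\frac\pi4r^2+\frac32(n+1)(\tan w-w),\qquad
r^2=1+\frac{\pi n}{24\sigma},\quad w=\frac{\pi r}{6(n+1)}.
\]
If $n=1$ and $\sigma\geq1$, the right-hand side is less than~$0.92$, so
$\sigma_{-1}<1$.  Suppose that $n\geq2$ and $\sigma\geq\pi n/2\rho^2$.
Then $r^2\leq1+\frac{\rho^2}{12}\leq1+\frac n6\leq\frac49(n+1)$, whence
$w\leq\pi/(9\sqrt{n+1})$ and $\tan w-w\leq\frac12w^3$.  The second term
is thus less than $0.02<\frac\pi4\cdot\frac{\rho^4}{360}$.
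By~\eqref{eq:series}, the right-hand side is less than
$\pi n/2\rho^2$, a contradiction.  So $\sigma_\chi<\pi n/2\rho^2$; see
Table~\ref{tab}.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\chi$ & $-2$ & $-3$ & $-4$ & $-5$ & $-6$\\
\hline
$\sigma_\chi$ of \cite{KS26}
 & $1.002$ & $1.078$ & $1.148$ & $1.213$ & $1.272$\\
\hline
Proposition~\ref{prop:rays}
 & $1.011$ & $1.106$ & $1.195$ & $1.279$ & $1.358$\\
\hline
\end{tabular}
\medskip
\caption{Lower bounds for the systolic area}\label{tab}
\end{table}
\end{remark}

\end{document}
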